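# Schauder estimates for parabolic systems with unbounded Hölder coefficients: a sufficient condition and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global $C_b^{2+\theta}$ estimates for weakly coupled systems whose diffusion and drift differ from equation to equation. All coefficients may be unbounded. Locally they need only be $\theta$-Hölder in space and measurable in time. The theorem contains the Schauder theorems of Addona–Lorenzi and Krylov–Priola, and its constant depends neither on the dimension nor on the number of equations. For autonomous systems with bounded, uniformly elliptic diffusion and a dominant potential, our hypothesis is also necessary. We also allow unbounded first-order coupling.

## 1. Introduction

Fix $0<\theta<1$ and put $\gamma=2+\theta$. For $u=(u_1,\dots,u_m)$ on $[0,T]\times\mathbb R^d$ let
$$(\mathcal Au)_k=\operatorname{tr}(Q^kD^2u_k)+\langle b^k,Du_k\rangle+\sum_{l=1}^m c_{kl}u_l ,$$
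where each $Q^k(t,x)$ is symmetric and nonnegative definite. We study
$$\partial_tu=\mathcal Au+g,\qquad u(0)=f, \tag{1.1}$$
and the elliptic system $\lambda u-\mathcal Au=g$.

Let $\mu_k(t,x)$ be the least eigenvalue of $Q^k(t,x)$, and set
$$\mu_*=\inf_{k,t,x}\mu_k,\qquad c^k=(c_{kl})_l,\qquad M_k=c_{kk}+\sum_{l\ne k}|c_{kl}|.$$
Following [AL], let $\mathcal A^P$ be the operator obtained by replacing each off-diagonal $c_{kl}$ by $|c_{kl}|$. The usual condition for uniqueness is:

**(Ly)** There are $\lambda_0\in\mathbb R$ and $\varphi\in C^2(\mathbb R^d;(0,\infty)^m)$ such that every $\varphi_k$ tends to infinity as $|x|\to\infty$, and $\mathcal A^P\varphi\le\lambda_0\varphi$.

### Previous results

Addona and Lorenzi [AL, Theorem 4.4] prove elliptic and parabolic Schauder estimates in $C_b^\gamma$ for coefficients in $C^{\alpha/2,3+\alpha}_{\rm loc}$. They assume $\mu_*>0$, $\sup M_k<\infty$, (Ly), irreducibility of the coupling, and growth bounds on $Q^kx$, $\operatorname{tr}Q^k$ and $\langle b^k,x\rangle$. They also assume, for $j=1,2,3$ and some $K,\delta>0$,
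$$|D^jQ^k|\le K\mu_k,\qquad \ell_k+\delta(|D^2b^k|+|D^3b^k|)\le K\mu_k,\qquad |D^jc^k|\le K(1+|M_k|). \tag{1.2}$$
Here $\ell_k$ is the largest eigenvalue of the symmetric part of $Db^k$.

Their method differentiates the equation three times, as in the scalar theory of Lunardi [Lu], Cerrai [Ce], Bertoldi–Lorenzi [BL] and Lorenzi [Lo]. The last of these allows discontinuity in time. Systems with a common diffusion matrix are treated by Delmonte–Lorenzi [DL] and, with first-order coupling, by Angiuli–Ferrari–Lorenzi [AFL]. These works also go through derivative estimates.

For coefficients that are only Hölder continuous, the reference result is that of Krylov and Priola [KP]. It concerns one equation with bounded, uniformly elliptic diffusion. The coefficients are measurable in time and have uniformly bounded Hölder seminorms on unit balls, so they grow at most linearly. The recent estimates of Xia, Xie and Zhang [XXZ] allow faster growth for rough scalar operators. Their bounds grow with the local norms of the coefficients, and so are not estimates in $C_b^\gamma$.

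### What is new

* **Theorem 1** lowers the local regularity required in [AL] from $C^{\alpha/2,3+\alpha}$ to $L^\infty_tC^\theta_x$. It removes irreducibility, the growth bounds and uniform ellipticity, and uses (Ly) only for uniqueness. Already for $m=1$ it extends [KP] to unbounded diffusion and superlinear drift and potential.
* **Theorem 2** characterizes the operators for which the parabolic Schauder theorem holds, within a class having a dominant potential. The class contains every $\Delta-V$ with $V\ge0$ continuous. I know of no earlier characterization of this kind.
* **Theorem 3** combines different diffusions with unbounded first-order coupling.

Necessity is proved only in the class of Theorem 2. I do not claim to cover every operator in [Ce] or [AFL].

Deriving Schauder estimates from the maximum principle in additional variables goes back to Brandt [Br]. For Lipschitz estimates with unbounded coefficients by doubling of variables, see [PP]. The new device here is an average along segments against the third Legendre polynomial. It satisfies a classical equation of Euler–Poisson–Darboux type, which yields a damping term at a maximum point.

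## 2. Statements

The coefficients and $g$ are always Borel and bounded on compact subsets of $[0,T]\times\mathbb R^d$.

We use the Euclidean norm on $\mathbb R^d$ and the maximum norm on $\mathbb R^m$. Hessians carry the operator norm, diffusion matrices the trace norm, and rows $c^k$ the $\ell^1$ norm. Write $a^k=(Q^k,b^k,c^k)$ and $|a^k|=|Q^k|+|b^k|+|c^k|$. For a homogeneous polynomial $p$, let $|p|=\sup_{|h|=1}|p(h)|$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$.

Taking maxima over components, set
$$\|v\|_2=\|v\|_\infty+\|Dv\|_\infty+\|D^2v\|_\infty,\qquad [v]_\gamma=[D^2v]_\theta,\qquad \|v\|_\gamma=\|v\|_2+[v]_\gamma .$$
Let $X_T$ be the Banach space of functions $u$ such that $u,Du,D^2u$ are continuous on $[0,T]\times\mathbb R^d$ and $\|u\|_X=\sup_t\|u(t)\|_\gamma<\infty$.

A *solution* of (1.1) is a bounded continuous $u$ with $u(0)=f$, with $Du,D^2u$ continuous for $t>0$, and with
$$u(t,x)-u(s,x)=\int_s^t(\mathcal Au+g)(\tau,x)\,d\tau\qquad(0<s<t\le T).$$
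It is a classical solution if the coefficients and $g$ are continuous.

Put $\kappa=1-\theta$ and $\varepsilon_\theta=\kappa/(6C_\theta)$, where $C_\theta\ge1$ is the constant of Lemma 4.

**Hypothesis (H)**, with constants $\omega\in\mathbb R$ and $L\ge1$. For every $(k,t,x)$ we have $M_k(t,x)\le\omega$, and there are a number $\rho\ge0$, a linear map $a'=(Q',b',c')$ and a homogeneous quadratic map $a''=(Q'',b'',c'')$ as follows. With $\mu=\mu_k(t,x)$ and
$$E(r)=\mu r^\theta+\rho r^{\gamma},$$
we have
$$|a^k(t,x+h)-a^k(t,x)-a'(h)-a''(h)|\le L\,E(|h|)\qquad(|h|\le1), \tag{H1}$$
$$|Q'|\le\varepsilon_\theta\sqrt{\mu\rho},\qquad |Q''|\le\varepsilon_\theta\rho,\qquad |b''|+|c'|+|c''|\le L\rho, \tag{H2}$$
$$\gamma\langle b'(e),e\rangle+M_k(t,x)+\rho\le\omega+L\mu\qquad(|e|=1). \tag{H3}$$

The objects $\rho,a',a''$ may depend on $(k,t,x)$ in any way. Informally, each coefficient may have a rough part controlled by the ellipticity $\mu$, and a smooth part controlled by the dissipation $\rho$ that the drift and potential supply. Increasing $\omega$ preserves (H).

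**Condition (D)** on $g$, with constants $0\le G_0\le G$. For every $(k,t,x)$ there is a polynomial $p$ of degree at most two such that, with the same $\omega$ and $E$,
$$|g_k(t,x)|\le G_0(\omega-M_k(t,x)),\qquad |g_k(t,x+h)-p(h)|\le G\,E(|h|)\quad(|h|\le1).$$
If $\mu_*>0$ and $\omega>\sup M_k$, then (D) holds whenever $\sup_t\|g(t)\|_{C_b^\theta}<\infty$, with $G$ a constant multiple of this norm.

**Theorem 1.** *Assume (H) and (D). There is $C=C(\theta,L)$ with the following properties.*

*(a) If $\omega\ge0$ and $f\in C_b^\gamma$, then (1.1) has a solution $u\in X_T$ with*
$$\|u(t)\|_\infty\le e^{\omega t}\max\{\|f\|_\infty,G_0\},\qquad \|u(t)\|_\gamma\le Ce^{\omega t}(\|f\|_\gamma+G).$$

*(b) If $\omega\ge0$, $\mu_*>0$ and $f\in C_b$, then (1.1) has a solution with*
$$\|u(t)\|_\gamma\le Ce^{\omega t}\big(1+(\mu_*t)^{-\gamma/2}\big)(\|f\|_\infty+G).$$

*(c) Suppose that $\mathcal A$ and $g$ do not depend on $t$. If $\lambda\ge\omega$ and (D) is assumed with $\lambda$ in place of $\omega$, then $\lambda u-\mathcal Au=g$ has a solution with $\|u\|_\gamma\le CG$.*

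*(d) Under (Ly), the solutions in (a) and (b) are unique. So is the solution in (c), among bounded $C^2$ functions, if $\lambda>\omega$.*

For the converse, consider autonomous operators with continuous coefficients. Put $R(x)=1+\max_k|c^k(x)|$ and assume, for some $K,\delta>0$ and all $k$,
$$\delta I\le Q^k\le KI,\qquad |b^k|^2\le KR,\qquad M_k\le K-\delta R. \tag{2.1}$$
This balance between drift and potential is the one used by Cannarsa and Vespri [CV]. For $m=1$, the last condition says only that $c$ is bounded above.

**Theorem 2.** *Under (2.1), the following are equivalent.*

*(i) For every $f\in C_b^\gamma$, problem (1.1) with $g=0$ has a solution in $X_1$.*

*(ii) There is $L$ such that, for every $x$ and every scalar coefficient $\alpha\in\{q^k_{ij},b^k_i,c_{kl}\}$, some polynomial $p$ of degree at most two satisfies*
$$R(x+h)\le LR(x),\qquad |\alpha(x+h)-p(h)|\le L\big(|h|^\theta+R(x)|h|^{2+\theta}\big)\qquad(|h|\le1).$$

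*(iii) Hypothesis (H) holds for some $\omega$ and $L$.*

Finally, let $(\mathcal Bu)_k=\sum_l\langle\beta_{kl},Du_l\rangle$. Write $\beta^k=(\beta_{kl})_l$ and $|\beta^k|=\sum_l|\beta_{kl}|$.

**Theorem 3.** *Assume (H) with $\omega\ge0$, (D) and (Ly). Suppose that each $\beta^k$ has an expansion as in (H1), with terms $\beta',\beta''$ and $|\beta''|\le L\rho$. Suppose also that for every $\eta>0$ there is $\lambda_\eta\ge0$ such that, everywhere,*
$$|\beta^k|^2\le\eta^2\mu(\rho+\lambda_\eta),\qquad |\beta'|\le\eta(\rho+\lambda_\eta),\qquad |\beta^k|\le\eta(\omega+\lambda_\eta-M_k).$$
*Then for $f\in C_b^\gamma$ the problem $\partial_tu=(\mathcal A+\mathcal B)u+g$, $u(0)=f$, has a unique solution in $X_T$. For some $C$ and $\eta$ depending only on $\theta$ and $L$,*
$$\|u(t)\|_\gamma\le Ce^{(\omega+\lambda_\eta)t}(\|f\|_\gamma+G).$$

## 3. The key inequality

We use two elementary facts. First,
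$$2\sqrt{\mu\rho}\,r^{1+\theta}\le E(r). \tag{3.1}$$
Second, let $p=p(0)+p'+p''$ be a polynomial of degree at most two, bounded by $S$ on $|h|\le r$. Taking odd and even parts gives
$$|p'|\le S/r,\qquad |p''|\le 2S/r^2. \tag{3.2}$$
Applied to Taylor polynomials, this yields
$$r|Dv(x)|+r^2|D^2v(x)|\le5\Big(\sup_{B(x,r)}|v|+r^\gamma[v]_\gamma\Big),\qquad \|v\|_2\le\delta[v]_\gamma+C_\delta\|v\|_\infty \tag{3.3}$$
for every $\delta>0$, where $C_\delta$ depends only on $\delta$ and $\theta$.

Let $P(z)=(5z^3-3z)/2$. On $[-1,1]$ it is orthogonal to $1,z,z^2$, and it satisfies $\int|P|\le1$ and $((1-z^2)P')'=-12P$. For scalar $w$ and vector-valued $v$, define
$$W[w](x,h)=\int_{-1}^1P(z)\,w(x+zh)\,dz,\qquad N(v)=\sup_{k,\,x,\,h\ne0}\frac{W[v_k](x,h)}{|h|^\gamma}.$$
Since $W$ is odd in $h$, we have $|W[v_k](x,h)|\le N(v)|h|^\gamma$.

**Lemma 4.** *For $v\in C_b^\gamma$ we have $N(v)\le[v]_\gamma\le C_\theta N(v)$, where $C_\theta\ge1$ depends only on $\theta$.*

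*Proof.* The first inequality follows by subtracting a Taylor polynomial.

For the second, let $\phi$ be the restriction of a component of $v$ to a line with unit speed. Put $w=\phi''$ and $N=N(v)$. The probability density $\zeta(z)=\frac{35}{32}(1-z^2)^3$ on $[-1,1]$ satisfies $\zeta'''=-\frac{105}2P$. Set $w_s(\xi)=\int\zeta(z)w(\xi+sz)\,dz$. Then $|w-w_s|\le[w]_\theta s^\theta$, and integration by parts gives
$$|w_s'(\xi)|=s^{-3}\Big|\int\zeta'''(z)\phi(\xi+sz)\,dz\Big|\le53Ns^{\theta-1}.$$
Hence
$$|w(\xi)-w(\xi')|\le2[w]_\theta s^\theta+53Ns^{\theta-1}|\xi-\xi'|.$$
Choose $s=4^{-1/\theta}|\xi-\xi'|$ and absorb the first term. This gives $[w]_\theta\le C(\theta)N$.

Therefore the second-order Taylor polynomial $T_x$ of $v_k$ at $x$ satisfies $|v_k(y)-T_x(y)|\le C(\theta)N|y-x|^\gamma$. It follows that $|T_x-T_y|\le C(\theta)N|x-y|^\gamma$ on $B(x,|x-y|)$. Now (3.2) bounds $D^2v_k(x)-D^2v_k(y)$ as required. ∎

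**Proposition 5.** *Assume (H) and (D) with $\omega=0$, and fix $t$. There is $C_*=C_*(\theta,L)\ge1$ with the following property. Let $v\in C_b^\gamma$, and suppose that $N=N(v)$ is positive, is attained at $(k,x,h)$, and satisfies $N\ge C_*(\|v\|_\infty+G)$. Then*
$$W[(\mathcal Av+g)_k](x,h)\le-\tfrac\kappa2\,N\,E(|h|),$$
*where $E$ is the function attached to $(k,t,x)$.*

*Proof.* Write $h=re$ with $|e|=1$, and $W_l=W[v_l]$. Since $Nr^\gamma=W_k(x,h)\le\|v\|_\infty$, we have $r^\gamma\le1/C_*\le1$.

The $C^2$ function $W_k(y,h')-N|h'|^\gamma$ has a maximum at $(x,h)$. At that point,
$$D_xW_k=0,\qquad D_x^2W_k\le0,\qquad D_hW_k=\gamma Nr^{\gamma-1}e. \tag{3.4}$$

*Damping by the diffusion.* Put $\phi(\xi,s)=W_k(x+\xi e,se)$ and $y(z)=v_k(x+(\xi+sz)e)$. Legendre's equation gives $\int P\,((1-z^2)y')'=-12\int Py$, which reads
$$\phi_{\xi\xi}=\phi_{ss}+\frac2s\phi_s-\frac{12}{s^2}\phi .$$
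At $(0,r)$, maximality gives $\phi=Nr^\gamma$, $\phi_s=\gamma Nr^{\gamma-1}$ and $\phi_{ss}\le\gamma(\gamma-1)Nr^{\theta}$. Therefore
$$\phi_{\xi\xi}(0,r)\le-(3-\gamma)(4+\gamma)Nr^\theta\le-\kappa Nr^\theta.$$
Since $D_x^2W_k\le0$ and $Q^k(x)\ge\mu I$,
$$\operatorname{tr}(Q^k(x)D_x^2W_k)\le\mu\operatorname{tr}D_x^2W_k\le\mu\,\phi_{\xi\xi}(0,r)\le-\kappa\mu Nr^\theta. \tag{3.5}$$

Now insert
$$a^k(x+zh)=a^k(x)+za'(h)+z^2a''(h)+\text{remainder}$$
into $W[(\mathcal Av)_k](x,h)$. We estimate the resulting terms in four groups.

*The terms from $a^k(x)$ and $b'$.* Their sum is exactly
$$\operatorname{tr}(Q^k(x)D_x^2W_k)+\langle b^k(x),D_xW_k\rangle+\langle b'(h),D_hW_k\rangle+\sum_lc_{kl}(x)W_l.$$
We have $W_k=Nr^\gamma\ge|W_l|$. By (3.4), (3.5) and (H3), the sum is at most
$$-\kappa\mu Nr^\theta+\big(\gamma\langle b'(e),e\rangle+M_k\big)Nr^\gamma\le(-\kappa+Lr^2)NE(r).$$

*The terms from $Q'$ and $Q''$.* Both $zP$ and $z^2P$ have mean zero, so we may subtract $D^2v_k(x)$ from $D^2v_k(x+zh)$. By (H2), (3.1) and Lemma 4, these terms are bounded by
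$$(|Q'|r+|Q''|r^2)\,r^\theta[v]_\gamma\le\tfrac32\varepsilon_\theta C_\theta NE(r)=\tfrac\kappa4NE(r).$$

*The terms from $b''$, $c'$ and $c''$.* In the $b''$ term subtract $Dv_k(x)$, and in the $c''$ term subtract $v(x)$. In the $c'$ term subtract $v(x)+zDv(x)h$, which is allowed because $zP$ is orthogonal to $1$ and $z$. The total is bounded by
$$(|b''|+|c'|+|c''|)\,r^3\|v\|_2\le L\|v\|_2E(r).$$

*The remainder and $g$.* By (H1), the remainder contributes at most $L\|v\|_2E(r)$. Since $W$ annihilates polynomials of degree at most two, $|W[g_k]|\le GE(r)$.

Adding the four bounds,
$$W[(\mathcal Av+g)_k](x,h)\le\Big(-\tfrac34\kappa N+Lr^2N+2L\|v\|_2+G\Big)E(r).$$
Here $r^2\le C_*^{-2/\gamma}$ and $G\le N/C_*$. By (3.3), $\|v\|_2\le(\delta C_\theta+C_\delta/C_*)N$. Choose first $\delta$ small and then $C_*$ large. ∎

## 4. Proof of Theorem 1

### Comparison and uniqueness

**Lemma 6.** *Let $u$ solve (1.1). Let $\Phi\in C^{1,2}([0,T]\times\mathbb R^d;\mathbb R^m)$ satisfy $\partial_t\Phi_k\ge(\mathcal A^P\Phi)_k+|g_k|+\eta$ for all $k$ and a constant $\eta>0$. If $|u_k|<\Phi_k$ for all $k$ at $t=0$ and outside a compact set, then this holds everywhere.*

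*Proof.* Otherwise there is a first time $t_0>0$ at which some $w=\pm u_k-\Phi_k$ vanishes, say at $x_0$. There $Dw=0$ and $D^2w\le0$. At $x_0$, for almost every $t<t_0$,
$$\partial_tw\le\operatorname{tr}(Q^kD^2w)+\langle b^k,Dw\rangle+c_{kk}w+\sum_{l\ne k}|c_{kl}|(|u_l|-\Phi_l)-\eta.$$
The coefficients are locally bounded, and $w,Dw,D^2w$ are continuous. So the right side is at most $-\eta/2$ for $t$ near $t_0$. Then $w(t,x_0)>0$ just before $t_0$, a contradiction. ∎

Assume (Ly) and $g=0$. Apply the lemma with $\Phi=e^{\omega t}\|f\|_\infty\mathbf 1+\epsilon e^{(\lambda_0+1)t}\varphi$ and let $\epsilon\to0$. This gives $\|u(t)\|_\infty\le e^{\omega t}\|f\|_\infty$, and hence uniqueness for (1.1). If $v$ is bounded and $\lambda v=\mathcal Av$ with $\lambda>\omega$, the same bound applied to $e^{\lambda t}v$ gives $v=0$. This proves (d).

For (a) and (b), replace $u,g,\mathcal A$ by $e^{-\omega t}u$, $e^{-\omega t}g$, $\mathcal A-\omega$. We may thus assume $\omega=0$. We shall approximate the problem by smooth problems with bounded coefficients that satisfy (H) uniformly. In Step 1, $C$ depends only on $L$.

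### Step 1. The coefficients grow at most exponentially

Fix $k,t$ and put $S(x)=|a^k(x)|+|b'|$, with $b'$ taken at $x$. By (H3), $\rho\le L|a^k(x)|+3|b'|$. Then (H1) and (H2) give
$$\rho+|a'|+|a''|+\sup_{|h|\le1}|a^k(x+h)|\le CS(x). \tag{4.1}$$

Let $s=\sup_{|h|\le1/2}|a^k(x+h)|$ and $r=1/(12L)$. From (H1) and (H2),
$$|b'|r\le(2+L)s+2L\rho r^2\le Cs+\tfrac12|b'|r.$$
Hence
$$S(x)\le C\sup_{|h|\le1/2}|a^k(x+h)|. \tag{4.2}$$
Both inequalities use (H) only at the point $x$.

Together they give $S(y)\le CS(x)$ for $|x-y|\le1/2$. By iteration and local boundedness,
$$S(x)\le Ke^{\Lambda|x|},\qquad \Lambda=\Lambda(L)\ge1,$$
with $K$ independent of $k,t,x$. The constant $K$ will not enter the final estimates.

Since $|g_k|\le G|c^k|$, (4.1) and (3.2) show that the polynomial in (D) has coefficients bounded by $CGS(x)$. In particular, $a^k$ and $g$ are locally $\theta$-Hölder in $x$, uniformly in $t$.

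### Step 2. Truncation

Choose smooth cutoffs $0\le\chi_n\le1$, equal to $1$ on $B_{n+1}$ and supported in $B_{n+2}$, whose first three derivatives are bounded uniformly in $n$. Put
$$V_n(x)=\frac{e^{3\Lambda n}}{1+e^{4\Lambda(n-\langle x\rangle)}}.$$
Then $V_n$ is bounded, $V_n\to0$ locally uniformly, and $V_n\ge\frac12e^{3\Lambda n}$ for $|x|\ge n$. Moreover, $|D^jV_n(y)|\le C(\Lambda)V_n(x)$ for $j\le3$ and $|x-y|\le1$.

Define
$$\mathcal A_n=\chi_n\mathcal A+\big(n^{-1}+\mu_*(1-\chi_n)\big)\Delta-V_n,\qquad g^n=\chi_ng.$$
At a point $(k,t,x)$, the least eigenvalue $\tilde\mu$ of the new diffusion satisfies $\tilde\mu\ge\max\{\chi_n\mu,\mu_*,1/n\}$.

We claim that, for large $n$, the pair $(\mathcal A_n,g^n)$ satisfies (H) with $\omega=0$ and some $L'=L'(L)$, and (D) with constants $G_0,2G$. The new value of $M_k$ is $\chi_nM_k-V_n\le0$, so the first inequality in (D) holds.

If $|x|\le n$, take $\tilde\rho=\rho+V_n(x)$ and add the Taylor expansion of $-V_n$ to that of $c_{kk}$. The remaining conditions follow from the derivative bounds on $V_n$.

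If $|x|>n$, take $\tilde\rho=V_n(x)/2$ and $\tilde E(r)=\tilde\mu r^\theta+\tilde\rho r^\gamma$. Leave aside the term $-V_n$ for the moment. Multiply the expansion (H1) by the Taylor expansion of $\chi_n$; the product vanishes unless $|x|\le n+3$. Expand $\mu_*(1-\chi_n)$ as well. By Step 1, the resulting linear and quadratic terms are $O(e^{\Lambda n})$, and the remainder at $|h|=r\le1$ is at most
$$L\chi_n(x)\mu r^\theta+O(e^{\Lambda n})\,r^{1+\theta}.$$
These bounds are uniform in $k,t,x$.

Since $\tilde\mu\ge1/n$ and $\tilde\rho\ge e^{3\Lambda n}/4$, we have
$$e^{\Lambda n}=o\big(\sqrt{\tilde\mu\tilde\rho}\,\big),\qquad e^{\Lambda n}=o(\tilde\rho).$$
By (3.1), the remainder is at most $(L+1)\tilde E(r)$ for large $n$. Condition (H2) also holds for large $n$. Restoring $-V_n$ increases the constant by at most $C(\Lambda)$. The left side of (H3) is at most $O(e^{\Lambda n})-V_n/2\le0$. The same multiplication gives $g^n$ a remainder of at most $2G\tilde E(r)$. This proves the claim.

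### Step 3. Mollification

Fix $k$. Let $\mathcal K$ be the set of continuous pairs $(a,g_k)$ on $\overline B_1$, with $Q(0)\ge0$, that satisfy (H) and (D) at the centre with constants $\omega=0,L',G_0,2G$.

The set $\mathcal K$ is convex. Indeed, the least eigenvalue is concave, $\sqrt{\mu\rho}$ is concave and nondecreasing, and $M_k$ is convex. So the conditions are jointly convex in $(a,g_k,\rho,a',a'',p)$.

The set $\mathcal K$ is closed in the uniform norm. Along a convergent sequence, $\rho,a',a'',p$ stay bounded by (4.1), (4.2) and (3.2), and we may pass to a subsequence.

By Hahn–Banach separation and Fubini's theorem, $\mathcal K$ therefore contains the averages of bounded measurable families of its elements.

Extend the coefficients of $\mathcal A_n$, and $g^n$, constantly in time outside $[0,T]$. Convolve them in $(t,x)$ with a nonnegative mollifier of radius $1/n$, keeping the same notation. The conditions of Step 2 and the bound $\tilde\mu\ge\max\{\mu_*,1/n\}$ persist.

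By cutting off at scale $n$ and mollifying, choose $f^n\in C_c^\infty$ with $\|f^n\|_\infty\le\|f\|_\infty$ and $f^n\to f$ locally uniformly. In case (a), this also gives $\|f^n\|_\gamma\le2\|f\|_\gamma$ for large $n$.

### Step 4. Uniform estimates

The operator $\mathcal A_n$ has a diagonal, uniformly elliptic principal part. Its coefficients are smooth, and bounded together with all their derivatives. The data are smooth and compactly supported in $x$. Standard $L^2$ theory gives a solution $u^n\in C^1([0,T];H^s)$ for every $s$. In particular, $u^n$ and its spatial derivatives are bounded and tend to zero as $|x|\to\infty$, uniformly in $t$.

Apply Lemma 6 with $\Phi=(\max\{\|f\|_\infty,G_0\}+\epsilon(1+t))\mathbf 1$ and let $\epsilon\to0$. This gives
$$\|u^n(t)\|_\infty\le\max\{\|f\|_\infty,G_0\}.$$

Put $\Theta=\|f\|_\infty+3G$, let $C_*=C_*(\theta,L')$, and define
$$\Psi(k,t,x,h)=|h|^{-\gamma}\,W[u^n_k(t)](x,h).$$
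We have
$$|\Psi|\le\min\Big\{\Theta|h|^{-\gamma},\ |h|^{1-\theta}\sup_{B(x,|h|)}|D^3u^n(t)|\Big\}.$$
So $\Psi$ tends to zero as $(x,h)$ leaves compact subsets of $\mathbb R^d\times(\mathbb R^d\setminus\{0\})$, uniformly in $t$. A positive supremum of $\Psi$ or of $t^{\gamma/2}\Psi$ is therefore attained.

*Case (a).* Suppose that $\max\Psi>\max\{N(f^n),C_*\Theta\}$. The maximum is then attained at a positive time, where $\partial_t\Psi\ge0$. But Proposition 5 and $\tilde\mu>0$ give $\partial_t\Psi<0$ there. Hence
$$N(u^n(t))\le\max\{N(f^n),C_*\Theta\}.$$
By Lemma 4 and (3.3), $u^n$ satisfies the estimate in (a).

*Case (b).* Fix $t_1>0$, and let $t^{\gamma/2}\Psi$ attain a positive maximum over $t\le t_1$ at $(k,t_0,x,h)$. Put $N=N(u^n(t_0))$ and $r=|h|$. If $N\ge C_*\Theta$, then Proposition 5 gives
$$0\le\frac{\gamma}{2t_0}Nr^\gamma-\frac\kappa2N\mu_*r^\theta.$$
Thus $r^2\ge\kappa\mu_*t_0/\gamma$, and so $N\le\Theta r^{-\gamma}\le C\Theta(\mu_*t_0)^{-\gamma/2}$. Whether or not $N\ge C_*\Theta$, we obtain
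$$t_1^{\gamma/2}N(u^n(t_1))\le t_0^{\gamma/2}N\le C\Theta\big(t_1^{\gamma/2}+\mu_*^{-\gamma/2}\big).$$
So $u^n$ satisfies the estimate in (b).

### Step 5. Passage to the limit

The approximate coefficients and sources are locally bounded, uniformly in $n$. By the spatial equicontinuity from Step 1, they converge to the original ones in $L^1(0,T)$ at every fixed $x$.

In case (a), the equation bounds $\partial_tu^n$ locally. By Arzelà–Ascoli and (3.3), a subsequence of $(u^n,Du^n,D^2u^n)$ converges locally uniformly. The integrated equation and the estimates pass to the limit.

In case (b), the same argument works for $t>0$, and it remains to check continuity at $t=0$. Fix $x_0$ and $\epsilon>0$. Choose $K_1\ge2\Theta$ so that, for large $n$,
$$|f^n_k(x)-f_k(x_0)|\le\epsilon+K_1|x-x_0|^2\quad\text{on }B(x_0,1).$$
Treat the zero-order terms and $g^n$ as a bounded source on this ball. The scalar maximum principle gives
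$$|u_k^n(t,x)-f_k(x_0)|\le\epsilon+K_1|x-x_0|^2+K_2t,$$
with $K_2$ independent of $n$. This proves continuity at $t=0$ and completes (a) and (b).

### The elliptic problem

The operator $\mathcal A-\lambda$ satisfies (H) with $\omega=0$. For each $T$, part (a) gives a solution of $\partial_tv=(\mathcal A-\lambda)v+g$, $v(0)=0$, with $\|v\|_X\le CG$. Its average $w_T=T^{-1}\int_0^Tv\,dt$ satisfies
$$\|w_T\|_\gamma\le CG,\qquad(\lambda-\mathcal A)w_T=g-v(T)/T.$$
A subsequential limit in $C^2_{\rm loc}$ as $T\to\infty$ proves (c). ∎

## 5. Proof of Theorem 2

In this section constants may depend on the operator, but never on $x$. The implication (iii)⇒(i) is Theorem 1(a).

**(ii)⇒(iii).** Write $R=R(x)$. Each polynomial in (ii) has $p(0)=\alpha(x)$, so their linear and quadratic parts define $a'$ and $a''$. On $B(x,1)$, the coefficients $Q^k$, $b^k$, $c^k$ are $O(1)$, $O(R^{1/2})$, $O(R)$ respectively.

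Apply (3.2) with $r=1$ to $b^k$ and $c^k$, with $r=R^{-1/4}$ to $b^k$, and with $r=R^{-1/\gamma}$ to $Q^k$. This gives
$$|b''|+|c'|+|c''|\le CR,\quad |b'|\le CR^{3/4},\quad |Q'|\le CR^{1/\gamma},\quad |Q''|\le CR^{2/\gamma}.$$
Take $\rho=\delta R/2+\lambda$. Since $\gamma>2$, (H2) holds when the constants $\lambda$ and $L$ are large. Condition (H1) follows from (ii). The left side of (H3) is at most $CR^{3/4}+K-\delta R/2+\lambda$, which is bounded above.

**(i)⇒(ii).** For $\varphi=\langle x\rangle^2\mathbf 1$, (2.1) gives
$$(\mathcal A^P\varphi)_k\le\big(2dK+\sqrt{KR}+K-\delta R\big)\varphi_k.$$
So (Ly) holds, and solutions are unique by Lemma 6. By the closed graph theorem, the solution with initial value $f$ satisfies $\|u\|_X\le C\|f\|_\gamma$.

Consequently, writing $\bar u=\tau^{-1}\int_0^\tau u\,dt$ for $0<\tau\le1$,
$$|\partial_tu(t,y)|\le CR(y)\|f\|_\gamma,\qquad \|\bar u\|_\gamma\le C\|f\|_\gamma,\qquad \mathcal A\bar u=\frac{u(\tau)-f}{\tau}. \tag{5.1}$$

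*The function $R$ varies slowly.* Let $U$ be the matrix whose columns are the solutions with constant initial values $e_1,\dots,e_m$. Fix $x$ and take $\tau=\eta/R(x)$, with $\eta$ a small constant. By (5.1), $|\bar U(x)-I|\le1/4$ in the operator norm. Hence $|\bar U-I|\le1/2$ on a ball $B(x,r_0)$, with $r_0$ independent of $x$.

For $y$ in this ball, the last identity in (5.1) gives
$$R(y)-1=|c(y)|\le2|c(y)\bar U(y)|\le C\big(R(x)+\sqrt{R(y)}\big).$$
Thus $R(y)\le CR(x)$. Iterating a fixed number of times gives the same bound for $|y-x|\le1$.

*Expansions of the coefficients.* Fix $x$, and write $R=R(x)$ and $r=|h|$. Call a function of $h\in\overline B_1$ *admissible* if it differs by $O(r^\theta+Rr^\gamma)$ from a polynomial of degree at most two with coefficients $O(R)$. Admissibility is preserved by linear combinations and by multiplication by a coordinate $h_i$.

Let $\Pi$ be the space of $\mathbb R^m$-valued polynomials of degree at most two, with a fixed norm. Fix $\chi\in C_c^\infty$ equal to $1$ on $B_1$. For $p\in\Pi$, let $u_p$ be the solution with initial value $f_p(x+h)=\chi(h)p(h)$.

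Take $\tau=\eta/R$, with a new constant $\eta\le1$. Let $Zp\in\Pi$ be the second-order Taylor polynomial of $h\mapsto\bar u_p(x+h)$ at $0$. The map $Z$ is linear. By (5.1) and slow variation,
$$\sup_{B(x,1)}|\bar u_p-f_p|\le C\eta|p|,\qquad\|\bar u_p-f_p\|_\gamma\le C|p|,$$
with $C$ independent of $\eta$. By (3.3), we can fix $\eta$, independently of $x$, so that $|Zp-p|\le|p|/2$. Then $Z$ is invertible and $\|Z^{-1}\|\le2$.

Fix $q\in\Pi$ and put $p=Z^{-1}q$. By (5.1), $\|\mathcal A\bar u_p\|_\gamma\le CR$, so $(\mathcal A\bar u_p)(x+h)$ is admissible. Since $q$ is the Taylor polynomial of $\bar u_p$ at $x$, (2.1) gives
$$\big|\mathcal A\big(\bar u_p-q(\cdot-x)\big)(x+h)\big|\le C\big(r^\theta+\sqrt R\,r^{1+\theta}+Rr^\gamma\big)\le C(r^\theta+Rr^\gamma).$$
Hence $\mathcal A(q(\cdot-x))(x+h)$ is admissible.

Take in turn $q=e_l$, $q=h_ie_k$ and $q=h_ih_je_k$. The $k$-th components of the resulting functions are
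$$c_{kl},\qquad b_i^k+h_ic_{kk},\qquad 2q^k_{ij}+h_ib^k_j+h_jb^k_i+h_ih_jc_{kk},$$
with the coefficients evaluated at $x+h$. So $c_{kl}$, then $b_i^k$, then $q_{ij}^k$ are admissible. This is (ii). ∎

## 6. Proof of Theorem 3

Let $\eta\le1$. Replacing $(\omega,\rho)$ by $(\omega+\lambda_\eta,\rho+\lambda_\eta)$ preserves (H) and (D). After multiplying $u$ and $g$ by $e^{-(\omega+\lambda_\eta)t}$, we may therefore assume $\omega=\lambda_\eta=0$.

For $v\in X_T$, we claim that $\mathcal Bv$ satisfies (D) with
$$G_0=\eta\|v\|_X,\qquad G=2\eta\|v\|_X+L\sup_t\|v(t)\|_2.$$
The first bound is immediate. For the second, expand $\beta^k(x+h)$. In the products with $\beta^k(x)$ and $\beta'(h)$, replace $Dv(x+h)$ by its first-order Taylor polynomial. In the product with $\beta''(h)$, replace it by $Dv(x)$. This leaves a polynomial of degree at most two, with an error of at most
$$(|\beta^k|+|\beta'|r)\,r^{1+\theta}[v]_\gamma+L\rho r^3\|D^2v\|_\infty+LE(r)\|Dv\|_\infty\le GE(r).$$

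Let $\mathcal Sv$ be the solution of (1.1) with initial value $0$ and source $\mathcal Bv$. By Theorem 1, $\mathcal S$ is linear and
$$\|\mathcal Sv\|_\infty\le\eta\|v\|_X,\qquad\|\mathcal Sv\|_X\le C\big(\eta\|v\|_X+\sup_t\|v(t)\|_2\big).$$
So $\|\mathcal S\|\le2C$. By (3.3),
$$\|\mathcal S^2\|\le2C^2(\eta+\delta)+CC_\delta\eta.$$
Choose $\delta$ and then $\eta$ so that this is at most $1/2$. Then $I-\mathcal S$ is invertible on $X_T$, and its inverse has norm at most $2(1+2C)$.

The coupled problem is equivalent to $u=u_0+\mathcal Su$, where $u_0$ solves (1.1). Existence, uniqueness and the estimate follow. ∎

## 7. Earlier theorems and examples

**Theorem 1 contains [AL, Theorem 4.4].** Assume (1.2), $\mu_*>0$ and $M=\sup M_k<\infty$. Put
$$s_k=(K+1)\mu_k-\ell_k\ge\mu_k,\qquad \nu_k=1+M-M_k.$$
Then $|D^2b^k|+|D^3b^k|\le Cs_k$ and $|D^jc^k|\le C\nu_k$ for $j=1,2,3$.

It follows that each of the locally Lipschitz functions $F=\mu_k,s_k,\nu_k$ satisfies $|DF|\le CF$ almost everywhere. Each therefore varies by at most a fixed factor on unit balls.

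Take $\rho=\gamma s_k+\nu_k$ and $Q'=Q''=0$, and use the Taylor polynomials of $b^k$ and $c^k$. Then (H1) and (H2) hold. Also
$$\gamma\ell_k+M_k+\rho=M+1+\gamma(K+1)\mu_k\le M+L\mu_k$$
for large $L$. So (H) holds with $\omega=M$. With (Ly), Theorem 1 gives the parabolic estimate of [AL], the elliptic estimate for every $\lambda>M$, and uniqueness.

The statements on time regularity in [AL] follow as well. The equation gives $\|u(t)-u(s)\|_{C^\theta(B)}\le C_B|t-s|$ on each ball $B$. Interpolation with the $C^\gamma$ bound gives $u\in C^{\theta/2}([0,T];C^2(\overline B))$. If the elliptic coefficients and source depend continuously on a parameter $t$, compactness and uniqueness show that the solution depends continuously on $t$ in $C^2_{\rm loc}$.

**Theorem 1 contains the Cauchy and elliptic theorems of [KP].** These correspond to $m=1$, $\rho=0$, $a'=a''=0$ and $\varphi=\langle x\rangle^2$.

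**A rough system with arbitrary polynomial growth.** Let $S^k,F^k,\pi_{kl}$ be Borel and bounded in $C_b^\theta(\mathbb R^d)$, uniformly in $t$. Assume $S^k\ge\delta I$ and $\pi_{kk}+\sum_{l\ne k}|\pi_{kl}|\le0$. For any exponents $\alpha_k,p_k,\sigma_k\ge0$, set
$$Q^k=\langle x\rangle^{\alpha_k}S^k,\qquad b^k=-\langle x\rangle^{p_k}x+\langle x\rangle^{\alpha_k}F^k,\qquad c_{kl}=\langle x\rangle^{\alpha_k}\pi_{kl}-\langle x\rangle^{\sigma_k}\delta_{kl}.$$
Put the terms involving $S^k,F^k,\pi_{kl}$ into the remainder in (H1), and expand the other terms by Taylor's formula. Then (H) holds with $\omega=0$ and $\rho=\langle x\rangle^{p_k}+\langle x\rangle^{\sigma_k}$.

If $\alpha_k<p_k+1$ for all $k$, then (Ly) holds with $\varphi=\langle x\rangle^2\mathbf 1$. Theorem 3 then also allows $\beta_{kl}=\langle x\rangle^{\tau_k}\xi_{kl}$, with constant vectors $\xi_{kl}$ and $0\le\tau_k<\sigma_k/2$.

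**An exact threshold.** For $p,\nu>0$, consider on $\mathbb R$ the operator
$$\mathcal Au=\big(2+\sin\langle x\rangle^{1+\nu}\big)u''-\langle x\rangle^pu.$$
It satisfies the parabolic Schauder theorem in $C_b^{2+\theta}$ if and only if $p\ge(2+\theta)\nu$.

Indeed, the diffusion coefficient has $C^\gamma$ norm $O(\langle x\rangle^{\gamma\nu})$ on $B(x,1)$. This gives condition (ii) of Theorem 2 when $p\ge\gamma\nu$. Conversely, let $x\to\infty$ along maxima of the sine, and put $h=\pi/((1+\nu)x^\nu)$. The third difference of the coefficient with step $h$ tends to $-8$. Condition (ii) bounds it by $C(h^\theta+x^ph^\gamma)$, which forces $p\ge\gamma\nu$.

**The factor $\gamma$ in (H3) cannot be lowered.** Let $0\le\sigma<\gamma$ and $\mathcal Au=u''+nxu'-\sigma nu$. With $\sigma$ in place of $\gamma$ in (H3), the hypothesis holds for every $n$, with $L=1$ and $\omega=\rho=0$. The unique solution with $f=\cos x$ and $g=0$ is
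$$u(t,x)=\exp\Big(-\sigma nt-\frac{e^{2nt}-1}{2n}\Big)\cos(e^{nt}x).$$
When $e^{2nt}=n$, the seminorm $[u(t)]_\gamma$ is of order $n^{(\gamma-\sigma)/2}$. This is unbounded in $n$, so the estimate of Theorem 1(a) would fail.
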